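\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Hom{\operatorname{Hom}}
\def\vertex{\operatorname{vert}}
\def\rank{\operatorname{rank}}
\def\val{\operatorname{val}}
\def\viol{\operatorname{viol}}
\def\arm{\operatorname{arm}}
\def\df{\operatorname{def}}
\def\sign{\operatorname{sign}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\EE{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\one{{\mathbf 1}}
\def\la{\langle}
\def\ra{\rangle}
\def\err{\mathrm{err}}
\let\epsilon=\varepsilon
\let\phi=\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Universality of vertex maps]{Universality of vertex maps from $\Box$ to $\Diamond$, and of facet Bell inequalities}
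\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertices of the polytope of affine maps from a cube to a crosspolytope were left undescribed by Gubeladze and Love. They are extreme Bell inequalities, so one can ask whether they survive the substitution of operators for coordinates. We prove that in this respect they are as complicated as arbitrary inequalities, and that the same holds for the facets of the two-party Bell polytope. Every Bell inequality with binary outcomes is imitated, to any accuracy and in all operator models at once, by a vertex map and also by a facet. Consequently, it is undecidable whether a given vertex map or facet has a quantum violation, the dimension needed for a violation has no computable bound, and some facets are violated by commuting operators but by no finite dimensional quantum system.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

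The affine maps between two polytopes $P$ and $Q$ form a polytope $\Hom(P,Q)$, whose vertices are called \emph{vertex maps} \cite{BCG}. Gubeladze and Love \cite{GL} examined the vertex maps between simplices, cubes $\Box_m=[-1,1]^m$, and crosspolytopes $\Diamond_n$. One pair resisted their methods: for $\Hom(\Box_m,\Diamond_n)$ they obtained a lower bound on the number of vertices, but no description.

This pair has a second life. An affine map $f=(f_1,\ldots,f_n)$ sends $\Box_m$ into $\Diamond_n$ exactly when
\begin{equation}\label{bell}
1-\sum_j f_j(a)b_j\ge0\qquad\text{for all }a\in\Box_m,\ b\in\Box_n.
\end{equation}
Bi-affine inequalities on a product of two cubes are the two-party \emph{Bell inequalities} with binary outcomes. The extreme ones are the \emph{facet}, or \emph{tight}, Bell inequalities. The vertex maps are extreme among the inequalities with no term depending on $a$ alone; compare \cite{AII}. An inequality has a \emph{quantum violation} if it fails when the $a_i$ and $b_j$ are replaced by Hermitian contractions acting on the two factors of $\CC^d\otimes\CC^d$. For example, an isomorphism $\Box_2\to\Diamond_2$ gives the CHSH inequality, which is violated for $d=2$.

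Which extreme inequalities have a quantum violation? Gill asked whether all nontrivial facets do \cite{Gill}. This is false for three or more parties \cite{GYNI}. For two parties the published results point to a simple answer. Several families of inequalities without violation were shown not to be facets \cite{RQSMA}. Ramanathan proved that every nontrivial facet is violated in the `almost quantum' relaxation \cite{Ram}. Escol\`a, Calsamiglia, and Winter settled the homogeneous case, and in the language of \cite{GL} their result reads as follows.

\begin{theorem}[{\cite[Theorem 2]{ECW}}]\label{linear}
A vertex map $f:\Box_m\to\Diamond_n$ with $f(0)=0$ has a quantum violation if and only if $\rank f\ge2$.
\end{theorem}

For arbitrary inequalities, on the other hand, quantum violation is undecidable \cite{JNVWY}. This says nothing about extreme ones. Every inequality is a sum of facets, but a sum of violated inequalities need not be violated.

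We show that once the condition $f(0)=0$ is dropped, extremality places no restriction on the behavior of an inequality under operator substitutions. The main results, stated precisely in Section \ref{Main}, are as follows.

\smallskip\noindent$\centerdot$ For every Bell inequality $G$ and every $\epsilon>0$ there is a vertex map, and also a facet, whose violation lies between that of $G$ minus $\epsilon$ and that of $G$. This holds for all pairs of commuting operator algebras simultaneously (Theorem \ref{universal}). In particular, the imitation is never violated where $G$ is not.

\smallskip\noindent$\centerdot$ Deciding whether a given vertex map, or a given facet, has a quantum violation is equivalent to the halting problem (Corollary \ref{undecidable}(a)). So the positive answer suggested by Gill's question fails for two parties, and no computable criterion can take its place.

\smallskip\noindent$\centerdot$ There are vertex maps and facets which separate commuting operators from finite dimensional quantum systems. The dimension needed to violate a facet has no computable bound (Corollary \ref{undecidable}(b,c)).

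\smallskip The proof of Theorem \ref{universal} is self-contained and occupies Sections \ref{Functional}--\ref{Extreme}. Some of its ingredients have well known ancestors. The leading term of our inequality resembles the nonlocal computation games of \cite{LPSW}. Section \ref{Rounding} is a variant of the linearity test \cite{BLR} in its operator form \cite{GH,NV}. Section \ref{Extreme} uses the local consistency of Tseitin's parity equations \cite{Tse,Gri}.

\section{Preliminaries}\label{Preliminaries}

\subsection{Bell functionals} A \emph{functional} on $N$ settings is a function
$$
F(a,b)=F_\emptyset+\la p,a\ra+\la q,b\ra-\la a,Mb\ra,\qquad a,b\in\RR^N.
$$
We write $M(F)$ and $p(F)$ when $F$ has to be specified. Denote by:

\noindent$\centerdot$ $\|F\|_1$ the sum of the absolute values of all coefficients of $F$;

\noindent$\centerdot$ $\cC_N$ the cone of \emph{valid} functionals, i.e., those nonnegative on $\Box_N\times\Box_N$;

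\noindent$\centerdot$ $\cC_N^0$ the subcone of $\cC_N$ given by $p=0$.

\smallskip Both cones are pointed, rational, and polyhedral. The generators of the extreme rays of $\cC_N$ are the \emph{facets}. The \emph{trivial} facets are $(1\pm a_i)(1\pm b_j)$, and they have $\rank M=1$. Every nonzero valid functional has $F_\emptyset>0$. By (\ref{bell}), the slice $F_\emptyset=1$ of $\cC_N^0$ is $\Hom(\Box_N,\Diamond_N)$. We identify a map with its functional, so that the extreme rays of $\cC_N^0$ are spanned by the vertex maps. A generator of an extreme ray of either cone vanishes somewhere on $\Box_N\times\Box_N$.

\subsection{Models} A \emph{model} $\cM=(\cA,\cB)$ is a pair of commuting von Neumann algebras on a Hilbert space $\cH$. Put
$$
\val_\cM(F)=\inf\la\psi,F(A,B)\psi\ra,\qquad \viol_\cM(F)=\max(0,-\val_\cM(F)),
$$
where $\psi$ runs over unit vectors and $A_i\in\cA$, $B_j\in\cB$ over self-adjoint contractions. Since $A=\frac12\int_{-1}^1\sign(A-t)\,dt$, it is enough to use self-adjoint unitaries, which we call \emph{involutions}. We set $\sign(0)=1$.

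Let $\cM_d$ consist of the two matrix algebras acting on $\CC^d\otimes\CC^d$. Then $F$ is valid if and only if $\viol_{\cM_1}(F)=0$, and $F$ has a quantum violation if and only if $\viol_{\cM_d}(F)>0$ for some $d$.

We use the real part of the inner product of $\cH$. Real $N\times N$ matrices act on $\cH^N$, and $\one_W$ denotes both the indicator of a set $W$ of indices and the corresponding coordinate projection. With $\psi$ fixed, we extend $F$ to $a,b\in\cH^N$ by reading $\la p,a\ra$ as $\sum p_i\la\psi,a_i\ra$, and likewise for $q$. Then $\la\psi,F(A,B)\psi\ra=F(a,b)$ for $a_i=A_i\psi$ and $b_j=B_j\psi$.

\subsection{Mirrors}\label{mirrors} A \emph{mirror} of a contraction $X\in\cA$ is a contraction $X'\in\cB$ with $X'\psi$ close to $X\psi$. For $Y\in\cA$ we have
$$
\|YX\psi\|\le\|Y\psi\|+\|Y\|\,\|(X-X')\psi\|.
$$
So an approximate relation $Y\psi\approx0$ can be multiplied on the left by any contraction, and on the right by any contraction with a mirror. A product is mirrored by the reversed product of the mirrors, and the errors add up. The same holds with $\cA$ and $\cB$ interchanged.

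\section{$\vertex(\Box_N,\Diamond_N)$ and the facets of the Bell polytope}\label{Main}

\begin{theorem}\label{universal}
Let $G$ be a valid rational functional and $\epsilon>0$ a rational number. There are $N$ and a rational $F\in\cC_N$, with $\rank M(F)>1$, such that
$$
\viol_\cM(G)-\epsilon\ \le\ \viol_\cM(F)\ \le\ \viol_\cM(G)\qquad\text{for every model }\cM.
$$
One can require either of the following:
\begin{itemize}
\item[(a)] $F$ is a positive multiple of a vertex map $\Box_N\to\Diamond_N$;
\item[(b)] $F$ is a facet.
\end{itemize}
In both cases $F$ can be computed from $G$ and $\epsilon$.
\end{theorem}

\begin{corollary}\label{undecidable}
The following statements hold for vertex maps $\Box_N\to\Diamond_N$, and also for facets.
\begin{itemize}
\item[(a)] Those with a quantum violation form a recursively enumerable set, to which the halting problem reduces. In particular, this set is undecidable.
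\item[(b)] Some of them have no quantum violation, but are violated in an infinite dimensional model.
\item[(c)] There is no computable function $d(N)$ such that all those with a quantum violation are violated in $\cM_{d(N)}$.
\end{itemize}
\end{corollary}

The corollary relies on the theorem $\mathrm{MIP}^*=\mathrm{RE}$, in the following form.

\begin{theorem}[\cite{JNVWY}]\label{MIP}
From a Turing machine one can compute a finite two-player game, with a rational distribution of questions, such that:
\begin{itemize}
\item[(a)] if the machine does not halt, then every finite dimensional quantum strategy wins with probability at most $1/2$;
\item[(b)] if it halts, then there is a perfect finite dimensional projective strategy in which every projection of either player acts on the state in the same way as some projection on the other player's space.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Corollary \ref{undecidable}]
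(a) Enumerability follows by searching through rational strategies. For the reduction, take the game of Theorem \ref{MIP}. For every question $x$ of either player and every answer $s$ to it, give one binary setting to each party. Write $P_{xs}$ for the associated projection $\frac12(1+\text{involution})$ of the party who receives $x$ in the game, and $P'_{xs}$ for that of the other party. Let $\mathrm{Win}$ be the usual bilinear expression in the $P_{xs}$ for the winning probability, and put
$$
\mathrm{Pen}=\sum_x\Big(\sum_{s\ne s'}P_{xs}P'_{xs'}+\sum_s\big(P_{xs}(1-P'_{xs})+(1-P_{xs})P'_{xs}\big)\Big).
$$
Suppose $\mathrm{Pen}$ has expectation $t$. Then $P'_{xs}$ mirrors $P_{xs}$, and $P_{xs}P_{xs'}\psi\approx0$ for $s\ne s'$, with errors $O(\sqrt t)$. Measure $P_{x1},P_{x2},\ldots$ in turn and answer with the first success, or arbitrarily if there is none. By Section \ref{mirrors}, the positive operator for a first success at $s$ acts on $\psi$ like $P_{xs}$, up to $O(\sqrt t)$. Hence this is a strategy for the game which wins with probability at least $\la\mathrm{Win}\ra-C\sqrt t$, for a computable integer $C$. Put
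$$
G=\tfrac34-\mathrm{Win}+2C^2\,\mathrm{Pen}.
$$
If the machine does not halt, then $\val_{\cM_d}(G)\ge\min_t(\frac14-C\sqrt t+2C^2t)=\frac18$ for all $d$. If it halts, then $\val_{\cM_d}(G)\le-\frac14$ for some $d$.

Now test whether $G$ is valid. If it is not, the machine halts, and we output CHSH, which is both a vertex map and a facet. If it is, we output the result of Theorem \ref{universal} with $\epsilon=1/8$. The output has a quantum violation if and only if the machine halts.

\medskip\noindent(b) For rational $G$, the number $\inf_d\val_{\cM_d}(G)$ is the limit of a computable decreasing sequence. The number $\inf_\cM\val_\cM(G)$ is the limit of a computable increasing sequence \cite{NPA}. If the two always agreed, we could approximate them, and so decide the halting problem by the gap found in (a). Hence they differ for some $G$. After adding a rational constant, $G$ has no quantum violation, so it is valid, while $\viol_\cM(G)>0$ for some $\cM$. Apply Theorem \ref{universal} with $\epsilon<\viol_\cM(G)$.

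\medskip\noindent(c) For fixed $d$, violation in $\cM_d$ is a first order statement about real numbers, so it is decidable. A computable $d(N)$ would contradict (a).
\end{proof}

Here is the plan for Theorem \ref{universal}. We build a functional $H$ which makes both parties repeat a common codeword. It does this so firmly that noncommuting operators gain nothing, even after $H$ is perturbed. One bit of the codeword releases a few variables, and on these $H$ imitates $G$.

Codewords alone span too little for such a functional to be close to an extreme ray. So the codeword also carries the addresses of two variables, one for each party, and these two are forced to deviate. A hidden circuit then makes the values at the resulting points almost zero. These points determine all coefficients of $H$ up to scale, which yields an extreme ray near $H$.

\section{The functional $H$}\label{Functional}

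Fix a rational functional $G$ on $r$ settings. From now on $m$ and $n$ no longer denote dimensions.

\subsection{Parameters} Let $\kappa$ be a large multiple of $100$, and let $n\to\infty$. Put
\begin{gather*}
\Lambda=2^n,\qquad L=\Lambda/2,\qquad T=2^{\lfloor\sqrt n\rfloor},\qquad D=\kappa+3,\qquad\eta=\frac1{4D},\\
K=L^\kappa,\qquad J=K^{0.1},\qquad\theta=K^{-0.5}.
\end{gather*}
The constants in $O(\cdot)$ may depend on $G$ and $\kappa$. By $O^*(X)$ we mean a quantity of size at most $\Lambda^CX$ for large $n$, with $C$ independent of $G$ and $\kappa$. Finitely many such $C$ occur, and we fix $\kappa$ so that always $\Lambda^C\le K^{0.01}$. Note that $T$ exceeds every polynomial in $n$, while $T^{O(1)}=\Lambda^{o(1)}$.

\subsection{The code} A \emph{state} is an element $\lambda=(\lambda_0,\ldots,\lambda_{T-1})$ of $\Omega=(\FF_2^n)^T$. Its components are called \emph{registers}. A \emph{cluster} is a tuple $c=(t,t',\alpha,\beta,\phi)$, where $t,t'$ are register numbers, possibly equal, $\alpha,\beta\in\FF_2^n$, and $\phi:\FF_2^2\to\{\pm1\}$. There are $16T^2\Lambda^2$ clusters.

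Let $V=\FF_2^{n-1}$. The settings of each party are the pairs $i=(c,k)$ with $k\in V^\kappa$, so a cluster has $K$ members. Let $I$ be the set of settings. Then $N=|I|=O^*(K)$. We say that $i$ \emph{involves} the registers $t$ and $t'$, and put
$$
z_i(\lambda)=\phi(\alpha\cdot\lambda_t,\ \beta\cdot\lambda_{t'}).
$$
Using the clusters where $t$ is a register in which two states differ and $\phi$ is the first coordinate character, we get
\begin{equation}\label{distance}
\|z(\lambda)-z(\lambda')\|^2\ge N/(8T)\qquad(\lambda\ne\lambda').
\end{equation}

Expand $z(\lambda)=\sum_\chi\chi(\lambda)Z_\chi$ over the characters of $\Omega$ that depend on at most two registers. The vectors $Z_\chi\in\RR^I$ are constant on clusters. For each $i$ at most four of the $Z_\chi(i)$ are nonzero, and they have absolute value at most $1$. The $Z_\chi$ are orthogonal, because distinct Fourier coefficients of a uniformly random $\phi$ are uncorrelated. Each $\chi$ equals $z_i$ on some cluster, so $K\le\|Z_\chi\|^2\le N$. By symmetry, $\|Z_\chi\|^2$ depends only on the number of registers on which $\chi$ depends.

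Let $\Pi$ be the orthogonal projection onto the span of the $Z_\chi$. For a function $g=\sum\hat g(\chi)\chi$ in the span of these characters, define the linear form
$$
\tilde g(a)=\sum_\chi\hat g(\chi)\la Z_\chi,a\ra/\|Z_\chi\|^2.
$$
Then $\tilde g(z(\lambda))=g(\lambda)$. The coefficient vector of $\tilde g$ satisfies
\begin{equation}\label{forms}
\|\tilde g\|_\infty\le4\|g\|_\infty/K,\qquad\|\tilde g\|_2\le\|g\|_{L^2}/\sqrt K,
\end{equation}
where $L^2$ refers to the uniform probability measure on $\Omega$.

\subsection{Addresses} The register $\lambda_0$ is the \emph{pointer}, and $\mu(\lambda)\in\{0,1\}$ is its first bit. Fix five values of the pointer with $\mu=0$, and call them $1,\ldots,5$. Divide the other registers into five \emph{units} according to their numbers modulo $5$. Let $\lambda^m$ be the state with pointer $m$ and all other registers zero. Put $\sigma_{m,i}=z_i(\lambda^m)$.

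In each unit, reserve a \emph{left} and a \emph{right string} of $D$ registers. Each of these registers is read as a pair (flag, digit) in $\FF_2\times V$. A string is \emph{armed} if its first four flags are $1$. Let $\arm(\lambda)$ be the number of armed strings.

Encode the clusters by triples $(c_1,c_2,c_3)\in V^3$, by writing out the defining tuple. The \emph{address} of $i=(c,k)$ is
$$
(i^1,\ldots,i^D)=(k_1,\ldots,k_\kappa,\ k_1+c_1,\ k_1+c_2,\ k_1+c_3)\in V^D.
$$
It determines $i$, and each of its digits is equidistributed on each cluster. A string \emph{names} $i$ if all its flags are $1$ and its digits form the address of $i$.

With $[\cdot]$ denoting the truth value, and with the flags and digits taken from the left string of unit $m$, put
$$
g_{m,i}(\lambda)=\frac{[\lambda_0=m]}{D(1-1/L)}\sum_{l=1}^D[\mathrm{flag}_l=1]\Big([\mathrm{digit}_l=i^l]-\frac1L\Big).
$$
Define $g'_{m,i}$ in the same way from the right string. We have $g_{m,i}=1$ if $\lambda_0=m$ and the string names $i$. Otherwise $-1/(L-1)\le g_{m,i}\le1-1/D$. Equidistribution gives
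\begin{equation}\label{centered}
\sum_{i\in c}g_{m,i}=\sum_{i\in c}g'_{m,i}=0\qquad\text{for every cluster }c.
\end{equation}

If $\lambda_0=m$, the left string of unit $m$ names $i$, and $z_i(\lambda)=\sigma_{m,i}$, we say that $i$ is \emph{flipped}. Let $x(\lambda)$ be $z(\lambda)$ with the sign of the flipped coordinate changed, if there is one. Define $y(\lambda)$ in the same way from the right string. For a functional $F$, write
$$
F[\lambda]=F(x(\lambda),y(\lambda)).
$$

\subsection{The functional} Choose one cluster with $\phi\equiv1$, and in it disjoint sets $I_1,\ldots,I_r$ of size $J$. Their union $I^\circ$ is the set of \emph{special} settings. Let $\bar a\in\RR^r$ be the vector of the averages of $a$ over the $I_l$. Let $U$ be the union of all other clusters with $\phi\equiv1$.

Write $G(a,b)=G_0(a)+\sum_lG_l(a)b_l$, and let $G_+$ be the value of $G$ when all variables equal $1$. For a string, let $h_{12}$ and $h_{34}$ be the products of its flags $1,2$ and $3,4$, respectively. Define
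\begin{align*}
H(a,b)={}&N-\la a,\Pi b\ra+\frac\eta2\sum_{j\in U}(1-b_j)\\
&+(1+\eta)\sum_{m,i}\sigma_{m,i}\,a_i\,\tilde g_{m,i}(b)+\sum_{m,j}\Big(1+\eta+\frac\eta2\one_U(j)\Big)\sigma_{m,j}\,b_j\,\tilde g'_{m,j}(a)\\
&+2\eta\sum_{\text{strings}}\tilde h_{12}(a)\tilde h_{34}(b)\\
&+\tilde\mu(b)\sum_{i\in I^\circ}(a_i-1)+\tilde\mu(a)\sum_{j\in I^\circ}\big(b_j-\tilde1(b)\big)\\
&+\theta\Big(G_0(\bar a)\tilde1(b)+\sum_lG_l(\bar a)\bar b_l-G_+\big(\tilde1(b)-\tilde\mu(b)\big)\Big).
\end{align*}
Note that $p(H)=0$. We call a functional $F$ \emph{near} $H$ if $\|F-H\|_1\le K^{-0.55}$. A subset of $I$ is \emph{thin} if it contains a fraction $O(1/\Lambda)$ of each cluster.

\begin{lemma}\label{properties}
The entries of $M(H)$ are $O(K^{-0.7})$ on $I^\circ\times I^\circ$ and $O(1/K)$ elsewhere. If $\mu(\lambda)=0$, then
\begin{equation}\label{energy}
H[\lambda]=2\eta\big(\arm(\lambda)-\text{\rm number of flips}\big)+O(K^{-0.6})\ge-O(K^{-0.6}).
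\end{equation}
Moreover, every $F$ near $H$ has the following properties, with $M=M(F)$.
\begin{itemize}
\item[(a)] The operator norm of $M-\Pi$ is $O(\Lambda^{-1/3})$. The special rows and columns of $M$ have Euclidean norm $O^*(K^{-0.5})$.
\item[(b)] Define $\gamma_i(\lambda)$ and $\gamma'_j(\lambda)$ by
$$
\big(p-My(\lambda)\big)_i=-\gamma_ix_i(\lambda),\qquad\big(q-M^{\mathsf T}x(\lambda)\big)_j=-\Big(\gamma'_j+\frac\eta2\one_U(j)\Big)y_j(\lambda).
$$
These numbers lie in $[-1,3]$. They are $1+O(1/\Lambda)$ outside a thin set depending on $\lambda$. They are at least $\eta/3$, except when $\mu(\lambda)=1$ and the setting is special.
\item[(c)] Let $\mu(\lambda)=1$, so that $x(\lambda)=y(\lambda)=z(\lambda)$. Fix all non-special variables at their values in $z(\lambda)$. Then $F$ becomes
$$
\theta G(\bar a,\bar b)+2\eta\arm(\lambda)+\Delta,\qquad\|\Delta\|_1=o(\theta).
$$
\end{itemize}
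\end{lemma}

\begin{proof}
By (\ref{forms}), all contributions to $M(H)$ are $O(1/K)$, except those of $\theta G(\bar a,\bar b)$, which are $O(\theta/J^2)$ and lie in $I^\circ\times I^\circ$.

Let $z=z(\lambda)$. By (\ref{centered}), the first sum in the second line of $H$ vanishes identically in $b$ when $a=z$. The second sum vanishes identically in $a$ when $b=z$. Therefore
$$
H(z,z)=2\eta\arm(\lambda)+\theta G_+\mu(\lambda),
$$
and at the point $(z,z)$
\begin{equation}\label{gradient}
\begin{aligned}
\frac{\partial H}{\partial a_i}={}&-z_i+(1+\eta)\sum_m\sigma_{m,i}g_{m,i}+\one_{I^\circ}(i)\mu+\theta\frac{\partial G(\bar a,\bar b)}{\partial a_i}+O(J/K),\\
\frac{\partial H}{\partial b_j}={}&-z_j-\frac\eta2\one_U(j)+\Big(1+\eta+\frac\eta2\one_U(j)\Big)\sum_m\sigma_{m,j}g'_{m,j}\\
&+\one_{I^\circ}(j)\mu+\theta\frac{\partial G(\bar a,\bar b)}{\partial b_j}+O(J/K).
\end{aligned}
\end{equation}
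The terms with $G$ are $O(\theta/J)=O(K^{-0.6})$. At a flipped setting the derivative is $\eta z_i+O(K^{-0.6})$, so a flip changes $H$ by $-2\eta+O(K^{-0.6})$. Two flips interact through one entry of $M(H)$. Every flip requires an armed string. This proves (\ref{energy}).

\medskip\noindent(a) Fix $m$ and $l$. For $v\in V$ put
$$
g_v=[\lambda_0=m][\mathrm{flag}_l=1]([\mathrm{digit}_l=v]-1/L).
$$
For real $t_v$ we have $\|\sum t_vg_v\|_{L^2}^2\le\Lambda^{-2}\sum t_v^2$. By (\ref{forms}), the map $b\mapsto(\tilde g_v(b))_v$ has norm at most $1/(\Lambda\sqrt K)$. Each $v$ is the $l$-th digit of $N/L$ addresses. So the second line of $H$ contributes
$$
O\big(\sqrt{N/L}\,/(\Lambda\sqrt K)\big)=O(T/\sqrt\Lambda)
$$
to $\|M-\Pi\|$. The last three lines and $F-H$ contribute $O(\sqrt{J/K})$. The claim on rows and columns follows from the bounds on the entries.

\medskip\noindent(b) Passing from $H$ at $(z,z)$ to $F$ at $(x,y)$ changes the derivatives (\ref{gradient}) by $O(K^{-0.55})$. As the thin set, take $I^\circ$ together with the settings whose address shares a digit, in the same position, with one of the ten strings. Outside it, all $g_{m,i}$ and $g'_{m,i}$ are $O(1/\Lambda)$. At a flipped setting, $\gamma_i$ or $\gamma'_j$ is at least $\eta/2-o(1)$. At any other setting, apart from the stated exception, it is at least
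$$
1-(1+3\eta/2)(1-1/D)-o(1)\ge2\eta-o(1).
$$
In the exceptional case it is $o(1)$.

\medskip\noindent(c) Here all $g_{m,i}$ and $g'_{m,i}$ vanish, and for special settings the terms $-z_i$ and $\mu$ in (\ref{gradient}) cancel. Compare the values, the first derivatives, and the mixed derivatives of the two sides at the point where all special variables are $1$. The total discrepancy is $O(J^2/K+K^{-0.55})=o(\theta)$.
\end{proof}

\section{Rounding to a codeword}\label{Rounding}

For $a,b\in\cH^I$ define the \emph{defect}
$$
\df(a,b)=\|(1-\Pi)a\|^2+\|(1-\Pi)b\|^2+\|\Pi(a-b)\|^2+\sum_{j\in U}\|b_j-\psi\|^2.
$$
For a projective measurement $R=(R_\lambda)_{\lambda\in\Omega}$ and a function $g$ on $\Omega$, write $g(R)=\sum g(\lambda)R_\lambda$.

\begin{lemma}\label{rounding}
Let $A_i\in\cA$ and $B_i\in\cB$ be involutions, and put $a_i=A_i\psi$, $b_i=B_i\psi$. Tensor $\cH$ with two copies of $\CC^\Omega$, and $\psi$ with their uniform unit vectors. On the enlarged space there are commuting projective measurements $R$ and $S$, with $R$ commuting with $\cB$ and $S$ with $\cA$, such that
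$$
\|a-z(S)\psi\|^2+\|b-z(R)\psi\|^2+\|z(R)\psi-z(S)\psi\|^2\le T^{O(1)}\df(a,b).
$$
\end{lemma}

\begin{proof}
Let $h=\df(a,b)$, and write $(\Pi a)_i=\sum_\chi Z_\chi(i)\xi_\chi$ with $\xi_\chi\in\cH$. Both $a$ and $b$ are at squared distance $O(h)$ from $\Pi a$. On $U$ we have $(\Pi a)_j=\xi_1$, and $|U|\ge N/17$. Hence $\|\xi_1-\psi\|^2=O(h/N)$. Redefine $\xi_1=\psi$, and put $w_i=\sum_\chi Z_\chi(i)\xi_\chi$. Then
$$
\|a-w\|^2+\|b-w\|^2=O(h).
$$

For random vectors, let $\approx$ mean that the mean squared distance is at most $T^{O(1)}h/N$. For operators, let it mean the same after they are applied to $\psi$. We make $T^{O(1)}$ steps with this relation, using Section \ref{mirrors} throughout.

Fix $t,t'$, and choose $\alpha,\beta,k$ uniformly. Let $A_\phi,B_\phi,w_\phi$ refer to the setting $((t,t',\alpha,\beta,\phi),k)$. Then $A_\phi\psi\approx B_\phi\psi\approx w_\phi$ for all sixteen $\phi$. The vector $w_\phi$ is a linear function of $\phi$, equal to $\psi$ for $\phi\equiv1$.

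For $W\subset\FF_2^2$ let $P_W$ be the projection $(1+A_\phi)/2$, where $\phi=2\cdot\one_W-1$. For disjoint $W$ and $W'$, linearity gives $P_W+P_{W'}\approx P_{W\cup W'}$. Squaring gives
$$
P_WP_{W'}+P_{W'}P_W\approx0.
$$
Multiply this by $P_W$ on the left, and also on the right, and subtract. We get $P_WP_{W'}\approx P_{W'}P_W$, and therefore $P_WP_{W'}\approx0$. Since $A_\phi\approx\sum_s\phi(s)P_{\{s\}}$, it follows that
\begin{equation}\label{multiplicative}
A_\phi A_{\phi'}\approx A_{\phi\phi'}.
\end{equation}

Let $\chi^t_\alpha(\lambda)=(-1)^{\alpha\cdot\lambda_t}$. Among the settings with $z_i=\chi^t_\alpha$, choose one that minimizes $\|a_i-w_i\|^2+\|b_i-w_i\|^2$. Call its involutions $X^t_\alpha\in\cA$ and $Y^t_\alpha\in\cB$. Apply (\ref{multiplicative}) to the two coordinate characters. For independent uniform $\alpha$ and $\beta$ we obtain
\begin{equation}\label{characters}
X^t_\alpha\psi\approx Y^t_\alpha\psi\approx\xi_{\chi^t_\alpha},\qquad X^t_\alpha X^{t'}_\beta\psi\approx\xi_{\chi^t_\alpha\chi^{t'}_\beta}.
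\end{equation}
In particular, $X^t_\alpha X^{t'}_\beta\approx X^{t'}_\beta X^t_\alpha$ and $X^t_\alpha X^t_\beta\approx X^t_{\alpha+\beta}$.

For $\omega\in\Omega$ put $X(\omega)=X^0_{\omega_0}\cdots X^{T-1}_{\omega_{T-1}}$. Let $\beta^t\in\Omega$ have $\beta$ in register $t$ and zeros elsewhere. Moving $X^t_\beta$ past at most $T$ factors, we get for uniform $\omega$ and $\beta$
\begin{equation}\label{homomorphism}
X(\omega)X^t_\beta\approx X(\omega+\beta^t).
\end{equation}
Let $\mathbf X$ be the block diagonal unitary on $\cH\otimes\CC^\Omega$ with blocks $X(\omega)$, and let $\mathbf T_\omega$ be translation by $\omega$ on $\CC^\Omega$. The operators $\mathbf X^*\mathbf T_\omega\mathbf X$ form a unitary representation of $\Omega$. So they define a projective measurement $R$ with $\chi^t_\beta(R)=\mathbf X^*\mathbf T_{\beta^t}\mathbf X$. On the enlarged state,
$$
\|\chi^t_\beta(R)\psi-X^t_\beta\psi\|^2=\EE_\omega\|X(\omega+\beta^t)\psi-X(\omega)X^t_\beta\psi\|^2.
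$$
Thus $\chi^t_\beta(R)\approx X^t_\beta$ by (\ref{homomorphism}). Since $R$ commutes with $\cB$, we also get $\chi^t_\alpha(R)\chi^{t'}_\beta(R)\approx X^t_\alpha X^{t'}_\beta$. Now (\ref{characters}) gives $\|z(R)\psi-w\|^2\le T^{O(1)}h$.

The same construction in $\cB$, with the second copy of $\CC^\Omega$, gives $S$ with $\|z(S)\psi-w\|^2\le T^{O(1)}h$. The lemma follows from the triangle inequality.
\end{proof}

\section{Operator positivity criterion}\label{Positivity}

\begin{proposition}\label{criterion}
Let $F$ be near $H$, and assume $F[\lambda]\ge0$ whenever $\mu(\lambda)=0$. Then
$$
\val_\cM(F)\ge\theta\min\big(0,\ \val_\cM(G)-o(1)\big)
$$
for every model $\cM$, where $o(1)$ is independent of $F$ and $\cM$.
\end{proposition}

\begin{proof}
Fix involutions $A_i,B_j$ and a unit vector $\psi$, and let $a_i=A_i\psi$, $b_j=B_j\psi$. Since the range of $\Pi$ consists of vectors that are constant on clusters,
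\begin{equation}\label{thin}
\|\one_W\Pi\|=O(\Lambda^{-1/2})\qquad\text{for thin }W.
\end{equation}

\medskip\noindent\emph{Step 1: a reference codeword.} Split each cluster into groups of four settings, so that $I^\circ$ is a union of groups. For $i\notin I^\circ$, let $\check A_i$ be the sign of the average of the four $A$'s in the group of $i$. For $i\in I^\circ$ put $\check A_i=1$. Define $\check B_j$ likewise. Let $R$ and $S$ be given by Lemma \ref{rounding} for these involutions, and put $\check a_i=\check A_i\psi$, $\check b_j=\check B_j\psi$.

Let $\zeta=\mu(S)\psi$ and $\zeta'=\mu(R)\psi$. Define $a^\circ,b^\circ\in\cH^I$ by
$$
a^\circ_i=(A_i-1)\zeta,\qquad b^\circ_i=(B_i-1)\zeta'\qquad(i\in I^\circ),
$$
with all other coordinates zero. Then define $u,v,d,\Phi$ by
\begin{gather*}
a=x(S)\psi+u+a^\circ,\qquad b=y(R)\psi+v+b^\circ,\\
d=z(R)\psi-z(S)\psi,\qquad\Phi=\|u\|^2+\|v\|^2+\|d\|^2.
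\end{gather*}
We write $\err$ for any quantity of size $O(\Lambda^{-1/3}\Phi)$.

Put $\psi_\lambda=S_\lambda\psi$. As $S$ commutes with $\cA$, we have
\begin{equation}\label{components}
S_\lambda u_i=(A_i-x_i(\lambda))\psi_\lambda,
\end{equation}
except that $S_\lambda u_i=0$ when $\mu(\lambda)=1$ and $i\in I^\circ$. The same holds for $R$ and $v$.

Let $\pi$ be the probability that $R$ and $S$ have different outcomes. By (\ref{distance}), $\pi\le8T\|d\|^2/N$. Also
\begin{equation}\label{disagree}
\|x(R)\psi-x(S)\psi-d\|^2,\quad\|y(R)\psi-y(S)\psi-d\|^2,\quad\|\zeta-\zeta'\|^2\ \le\ 16\pi.
\end{equation}

Put $a'=z(S)\psi+u$, $b'=z(R)\psi+v$, and
$$
\Gamma=\df(a',b')=\|(1-\Pi)u\|^2+\|(1-\Pi)v\|^2+\|\Pi u-\Pi v-d\|^2+\|\one_Uv\|^2.
$$
We claim that
\begin{equation}\label{gauge}
\Phi\le T^{O(1)}\Gamma.
\end{equation}
To see this, we estimate $S_\lambda(\check a-a')$ on one group. Let $\check A$ and $\bar A$ be the rounded and the averaged operator of the group, and let $\bar u$ be the average of the $u_i$ on it. There are three cases.

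\smallskip\noindent$\centerdot$ The group is not special and has no flipped member. Then $S_\lambda a'_i=A_i\psi_\lambda$, and
$$
\sum_i\|(\check A-A_i)\psi_\lambda\|^2=8\la\psi_\lambda,(1-|\bar A|)\psi_\lambda\ra\le8\la\psi_\lambda,(1-\bar A^2)\psi_\lambda\ra=2\sum_i\|S_\lambda(u_i-\bar u)\|^2.
$$
Since $\Pi u$ is constant on groups, these groups contribute at most $2\|S_\lambda(1-\Pi)u\|^2$ in total.

\smallskip\noindent$\centerdot$ The group is not special and has a flipped member. Let $\sigma$ be the value of $z(\lambda)$ on it. Then $S_\lambda\bar u=(\bar A-\sigma/2)\psi_\lambda$. From $|\sign(t)-\sigma|\le4|t-\sigma/2|$ we get $\|(\check A-\sigma)\psi_\lambda\|\le4\|S_\lambda\bar u\|$. So the contribution is $O(\sum_i\|S_\lambda u_i\|^2)$, the sum being over the group.

\smallskip\noindent$\centerdot$ The group is special. Then $\check a_i-a'_i=-u_i$.

\smallskip For each $\lambda$, the groups of the last two kinds form a thin set. By (\ref{thin}), summing over $\lambda$ gives $\|\check a-a'\|^2=O(\Gamma)+\err$. The same bound holds for $\check b-b'$. Hence $\df(\check a,\check b)=O(\Gamma)+\err$. Now $u=(a'-\check a)+(\check a-z(S)\psi)$, and similarly for $v$. So Lemma \ref{rounding} gives $\Phi\le T^{O(1)}(\Gamma+\Lambda^{-1/3}\Phi)$. Since $T^{O(1)}=\Lambda^{o(1)}$, this proves (\ref{gauge}).

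\medskip\noindent\emph{Step 2: expansion at the codeword.} Let $\hat a=a-a^\circ$ and $\hat b=b-b^\circ$. Then
\begin{equation}\label{expansion}
\begin{aligned}
F(\hat a,\hat b)={}&F\big(x(S)\psi,y(R)\psi\big)+\la u,(p-My(R))\psi\ra\\
&+\la v,(q-M^{\mathsf T}x(S))\psi\ra-\la u,Mv\ra.
\end{aligned}
\end{equation}
Let $\lambda$ and $\lambda'$ be the outcomes of $R$ and $S$. The first term is the expectation of
$$
F(x(\lambda'),y(\lambda))=F[\lambda]+\tfrac12\sum_i\gamma_i(\lambda)\big(x_i(\lambda')-x_i(\lambda)\big)^2.
$$
The vector $x(\lambda')-x(\lambda)$ differs in at most two coordinates from $z(\lambda')-z(\lambda)$, which is constant on clusters. By Lemma \ref{properties}(b), the first term is therefore at least $\EE F[\lambda]+\frac12\|d\|^2+\err$.

In the second term of (\ref{expansion}), replace $y(R)$ by $y(S)$. By (\ref{disagree}), Lemma \ref{properties}(a), and $\Pi d=d$, the difference is $-\la u,d\ra+\err$. For an involution $A$ and $x=\pm1$ we have $\|(A-x)\psi_\lambda\|^2=-2x\la(A-x)\psi_\lambda,\psi_\lambda\ra$. So (\ref{components}) gives
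$$
\la u,(p-My(S))\psi\ra=\tfrac12\sum_\lambda\sum_i\gamma_i(\lambda)\|S_\lambda u_i\|^2.
$$
Let $W$ be the thin set of Lemma \ref{properties}(b) for the state $\lambda$. Wherever $S_\lambda u_i\ne0$, we have
$$
\gamma_i(\lambda)\ge\frac\eta3+\Big(1-\frac\eta3\Big)\one_{I\setminus W}(i)-O(1/\Lambda).
$$
By (\ref{thin}), $\|\Pi w\|\le\|\one_{I\setminus W}w\|+O(\Lambda^{-1/2})\|w\|$ for all $w$. Hence the second term of (\ref{expansion}) is at least
$$
\tfrac12\|\Pi u\|^2+\tfrac\eta6\|(1-\Pi)u\|^2-\la u,d\ra+\err.
$$
In the same way, the third term is at least
$$
\tfrac12\|\Pi v\|^2+\tfrac\eta6\|(1-\Pi)v\|^2+\tfrac\eta4\|\one_Uv\|^2+\la v,d\ra+\err.
$$
The fourth term is $-\la\Pi u,\Pi v\ra+\err$. The terms with $\Pi u$, $\Pi v$, and $d$ add up to $\frac12\|\Pi u-\Pi v-d\|^2$. By the hypothesis and Lemma \ref{properties}(c), $\EE F[\lambda]\ge(\theta G_+-o(\theta))\|\zeta'\|^2$. Thus
\begin{equation}\label{ordinary}
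F(\hat a,\hat b)\ge\big(\theta G_+-o(\theta)\big)\|\zeta'\|^2+\tfrac\eta6\Gamma+\err.
\end{equation}

\medskip\noindent\emph{Step 3: the special settings.} We have
\begin{equation}\label{special}
F(a,b)-F(\hat a,\hat b)=\la a^\circ,p\psi-M\hat b\ra+\la b^\circ,q\psi-M^{\mathsf T}\hat a\ra-\la a^\circ,Mb^\circ\ra.
\end{equation}
By (\ref{disagree}), $\|\hat b-y(S)\psi\|=O(\sqrt\Phi)$. The vector $a^\circ$ has at most $rJ$ nonzero coordinates, each of norm at most $2\|\zeta\|$. By Lemma \ref{properties}(a), replacing $\hat b$ by $y(S)\psi$ in (\ref{special}) costs at most
$$
O^*(JK^{-0.5})\|\zeta\|\sqrt\Phi\le K^{-0.6}\|\zeta\|^2+K^{-0.18}\Phi=o(\theta)\|\zeta\|^2+\err.
$$
Likewise, we may replace $\hat a$ by $x(R)\psi$.

Let $\bar A_l$ and $\bar B_l$ be the averages of the operators over $I_l$. Let $p^+$ and $q^+$ be the gradients of $G$ at the point where all variables are $1$. By Lemma \ref{properties}(c), the right hand side of (\ref{special}) is
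\begin{align*}
\theta\Big(\sum_kp^+_k\la(\bar A_k-1)\zeta,\zeta\ra&+\sum_lq^+_l\la(\bar B_l-1)\zeta',\zeta'\ra\\
&-\sum_{k,l}M(G)_{kl}\la(\bar A_k-1)\zeta,(\bar B_l-1)\zeta'\ra\Big),
\end{align*}
up to $o(\theta)(\|\zeta\|^2+\|\zeta'\|^2)+\err$.

By (\ref{disagree}), replacing $\zeta'$ by $\zeta$ here and in (\ref{ordinary}) costs
$$
O(\theta\|\zeta\|\sqrt\pi+\pi)=O(\theta^2\|\zeta\|^2+\pi)=o(\theta)\|\zeta\|^2+\err.
$$
The four main terms then form the Taylor expansion of $G$. Therefore
$$
F(a,b)\ge\theta\la\zeta,G(\bar A,\bar B)\zeta\ra-o(\theta)\|\zeta\|^2+\tfrac\eta6\Gamma+\err.
$$
By (\ref{gauge}), the sum of the last two terms is nonnegative for large $n$. The operators $\bar A_k\in\cA$ and $\bar B_l\in\cB$ are self-adjoint contractions, so $G(\bar A,\bar B)\ge\val_\cM(G)$, also on the enlarged space. Since $\|\zeta\|\le1$, the proposition follows.
\end{proof}

\section{Extreme rays near $H$}\label{Extreme}

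\begin{proposition}\label{extreme}
Assume $G$ is strictly positive on $\Box_r\times\Box_r$. For large $n$, each of the cones $\cC_N$ and $\cC_N^0$ has an extreme ray with a rational generator near $H$.
\end{proposition}

We first single out a set of \emph{legal} states. Lemma \ref{almosttight} gives a valid functional near $H$ which almost vanishes on them. Lemma \ref{cost} shows that the values at legal states determine any functional up to a multiple of $H$, with control of the errors.

\subsection{Legal states} Let $\xi$ denote the contents of the two strings of unit $m$. Call $\xi$ \emph{proper} if each string either is not armed, or names a setting which involves no register of unit $m$.

Consider a state with pointer $m$, proper $\xi$, and the other four units zero. A named setting $i$ then has $z_i=\sigma_{m,i}$, so it is flipped. Hence the flips depend only on $\xi$. By the computation leading to (\ref{gradient}), so does $H[\lambda]$. Denote this value by $E_m(\xi)$. By (\ref{energy}), $E_m(\xi)=O(K^{-0.6})$, and $E_m(0)=0$.

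The number $E_m(\xi)$ is obtained from $H(z,z)$, at most two first derivatives, and at most one entry of $M(H)$. Each of these is a sum of $O(1)$ explicit products of Fourier coefficients, values $Z_\chi(i)$, and the three numbers $\|Z_\chi\|^{-2}$. So $E_m$ is computed by a Boolean circuit of size $n^{O(1)}$. All its values lie in $Q^{-1}\mathbb Z$ for one integer $Q\ge K$ with $O(n)$ bits.

Choose $e_*$ with $K^{-0.59}\le2^{e_*}/Q<2K^{-0.59}$. For each \emph{level} $e=0,\ldots,e_*$, give unit $m$ four \emph{counters} of weight $2^e/(2Q)$. A counter consists of four registers. Fix $\iota:\FF_2^n\to\{0,\pm1\}$ which takes each of the values $\pm1$ exactly once, with $\iota(0)=0$. The \emph{value} $v_s$ of a counter $s$ is the product of $\iota$ over its four registers. Its weight is denoted by $w_s$. By binary expansion, $-E_m(\xi)=\sum_sw_sv_s$ for a suitable choice of all $v_s\in\{\pm1\}$.

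Fix a circuit of size $n^{O(1)}$, with gates of fan-in two, which reads the strings and counters of unit $m$. It accepts exactly when $\xi$ is proper, all $v_s$ are nonzero, and
\begin{equation}\label{balance}
E_m(\xi)+\sum_sw_sv_s=0.
\end{equation}
Give the unit nine copies of this circuit. Copy $\nu$ has one register for each gate, and one \emph{switch} register. The switch holds a bit $o_\nu$ and eight bits $y_{\nu\nu'}$, $\nu'\ne\nu$. The gate and switch registers are called \emph{hidden}. There is room for all this, as $T$ is superpolynomial in $n$.

A state is \emph{legal} if it satisfies the following constraints.

\smallskip\noindent$\centerdot$ The pointer is one of $1,\ldots,5$. Every register of unit $m$ is zero unless $\lambda_0=m$.

\smallskip\noindent$\centerdot$ In each unit $y_{\nu\nu'}=y_{\nu'\nu}$. If $\lambda_0=m$, then in unit $m$
\begin{equation}\label{parity}
o_\nu=[\nu=1]+\sum_{\nu'\ne\nu}y_{\nu\nu'}\pmod2.
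\end{equation}

\smallskip\noindent$\centerdot$ A gate register of copy $\nu$ is zero if $o_\nu=0$. If $o_\nu=1$, it holds a marker $1$, two input bits, and the correct output for those inputs.

\smallskip\noindent$\centerdot$ Each input bit in a nonzero gate register equals the bit to which it is wired. The last gate of a copy, if nonzero, has output $1$.

\smallskip These are $T^{O(1)}$ constraints, each on at most two registers. By (\ref{parity}), $\sum_\nu o_\nu$ is odd. So in a legal state with pointer $m$ some copy is switched on, and the circuit accepts.

\begin{lemma}\label{almosttight}
There is $\hat H\in\cC_N^0$ with $\|\hat H-H\|_1=O^*(K^{-0.58})$, such that $\hat H[\lambda]=O^*(K^{-2.58})$ for every legal $\lambda$.
\end{lemma}

\begin{proof}
For a counter $s$, let $\iota_s$ and $\iota'_s$ be the products of $\iota$ over its first two and its last two registers. Let $g$ run over the indicators of failure of the constraints. Put
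$$
H'=H+\sum_sw_s\tilde\iota_s(a)\tilde\iota'_s(b)+K^{-0.58}\sum_g\tilde g(a)\tilde g(b),
$$
where $s$ runs over the counters of all units. By (\ref{forms}), $\|H'-H\|_1=O^*(K^{-0.58})$, and a flip changes each of these linear forms by $O(1/K)$.

Let $\lambda$ be legal with pointer $m$. Since $\iota$ has mean zero, the forms of the counters of unit $m$ contain only settings that involve this unit. So the flips do not affect them, and by (\ref{balance}) these counters cancel $H[\lambda]$ exactly. In every other new product, both factors vanish at $z(\lambda)$. Hence $|H'[\lambda]|\le\delta$ for a rational $\delta=O^*(K^{-2.58})$ independent of $\lambda$.

Now let $\lambda$ be illegal with $\mu(\lambda)=0$. The constraint terms contribute at least $K^{-0.58}/2$, the counters contribute $O(K^{-0.59})$, and $H[\lambda]\ge-O(K^{-0.6})$. So $H'[\lambda]>0$.

Thus $\hat H=H'+\delta$ satisfies the hypothesis of Proposition \ref{criterion}. That proposition, for the model $\cM_1$, shows that $\hat H$ is valid. Clearly $p(\hat H)=0$.
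\end{proof}

\subsection{Recovering the coefficients} The \emph{cost} of a linear function $\ell$ on the space of all functionals is the least value of $\sum|c_\lambda|$ over all representations
$$
\ell(F)=\sum_{\lambda\text{ legal}}c_\lambda F[\lambda].
$$
It is infinite if there is no such representation.

Choose a character $\chi_0$ of the pointer register which takes the values $1$ and $-1$ at the pointers $1$ and $2$. Let $c_0$ be a cluster which involves only the pointer and has $z_i=\chi_0$, and fix $i_0\in c_0$. The character $\chi_0$ occurs in none of the functions $g_{m,i}$, $g'_{m,i}$, $h_{12}$, $h_{34}$, $\mu$, $1$. So $M(H)_{i_0i_0}=\|Z_{\chi_0}\|^{-2}\ge1/N$. Put
$$
\tau(F)=M(F)_{i_0i_0}/M(H)_{i_0i_0}.
$$

\begin{lemma}\label{cost}
Regard the coefficients of $F-\tau(F)H$ as linear functions of $F$. The sum of their costs is $O^*(K^2)$.
\end{lemma}

\begin{proof}
In Steps 1 and 2 we fix $m$, and consider states with pointer $m$ in which all unused registers and the other four units are zero. For fixed proper $\xi$ the flips are fixed. So $F[\lambda]$ is $F(z(\lambda),z(\lambda))$, which is a sum of functions of at most four registers, plus a sum of functions of at most two registers.

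\medskip\noindent\emph{Step 1: the circuit is invisible.} On the vectors $o\in\FF_2^9$ of odd weight, define the signed measure
$$
\varpi(o)=2^{-8}\sum_{|W|\le4}(-1)^{\sum_{\nu\in W}o_\nu}.
$$
Its total variation is at most $2^8$. No two sets of size at most four are complementary in $\{1,\ldots,9\}$, so the characters in this sum are orthogonal on the odd vectors. Each of them therefore has $\varpi$-integral $1$. In other words, the marginal of $\varpi$ on any four coordinates is the unit mass at $0$.

Given strings and counters accepted by the circuit, choose $o$ according to $\varpi$. Choose the symmetric array $y$ uniformly among the solutions of (\ref{parity}), and fill in the gates. This is a signed measure on legal states.

Consider any four copies. Given $o$, the bits $y_{\nu\nu'}$ in their switches are uniform among the solutions of their own four equations (\ref{parity}). Indeed, the other five copies form a connected graph, so every such solution extends in the same number of ways. Thus the law of the registers of the four copies depends on $o$ only through their own four bits. After integration against $\varpi$, we get the law in which all four are switched off. It follows that the marginal on any four hidden registers does not depend on the strings and counters.

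\medskip\noindent\emph{Step 2: the counters are proportional.} Let $\xi$ be proper, and let signs $v=(v_s)$ satisfy (\ref{balance}). Independently for each counter, choose the four values of $\iota$ uniformly among the sign patterns with product $v_s$. Then fill in the hidden registers as in Step 1. Call the resulting signed measure $\omega_{\xi,v}$. The function $F\mapsto\int F[\lambda]\,d\omega_{\xi,v}$ has cost at most $2^8$.

Fix $v^0$ with two signs of each kind on every level. Let $\EE_\xi(F)$ be the integral of $F[\lambda]$ when the strings are $\xi$ and all other registers are distributed as in $\omega_{0,v^0}$. Any three registers of a counter have a distribution independent of its value. Together with Step 1, this gives
\begin{equation}\label{counters}
\int F[\lambda]\,d\omega_{\xi,v}=\EE_\xi(F)+\sum_s\Theta_s(F)(v_s-v^0_s).
\end{equation}
Here $\Theta_s(F)$ is the coefficient in $F(z,z)$ of the product of the four signs of counter $s$. It does not depend on $\xi$, because a term which depends on these four registers depends on no other.

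Take $\xi=0$, and compare different $v$ with $\sum w_sv_s=0$. Exchanging two opposite signs on one level shows that $\Theta_s-\Theta_{s'}$ has cost $O(1)$ for counters on the same level. Using the signs $(+,+,+,+)$ on level $e$ and $(+,-,-,-)$ on level $e+1$ shows that $\Theta_s-\frac12\Theta_{s'}$ has cost $O(1)$ for counters on these two levels.

Put $\tau_m=\Theta_s/w_s$ for one counter $s$ on the top level. Descending through the levels, we see that every $\Theta_s-w_s\tau_m$ has cost $O(1)$. There are $O(n)$ counters, and $\EE_\xi(H)=E_m(\xi)$. So (\ref{balance}) and (\ref{counters}) show that, for every proper $\xi$,
\begin{equation}\label{averaged}
F\mapsto\EE_\xi\big(F-\tau_m(F)H\big)\quad\text{has cost }O(n).
\end{equation}

\medskip\noindent\emph{Step 3: the bilinear coefficients.} Two settings $i$ and $j$ involve at most four units. Let $m$ be a unit involved in neither. Start with the strings naming $i$ and $j$, and replace their first four flags by $u,u'\in\{0,1\}^4$. All these $\xi$ are proper. The setting $i$ is flipped exactly when $u=1111$, and $j$ exactly when $u'=1111$.

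Take the alternating sum of $\EE_\xi(F)$ over $u$ and $u'$. The term $F(z,z)$ drops out, since each of its summands misses one of the eight flags. The term caused by the flip of $i$ alone is $[u=1111]$ times a sum of functions of two registers. Each summand misses a flag of $u'$, so this term drops out too, and so does the term for $j$. What remains is $-4\sigma_{m,i}\sigma_{m,j}M(F)_{ij}$. By (\ref{averaged}), the function $M(F)_{ij}-\tau_m(F)M(H)_{ij}$ has cost $O(n)$.

For $i=j=i_0$ every $m$ is allowed. Hence $\tau_m-\tau$ has cost $O^*(K)$. Write $F'=F-\tau(F)H$. Then $M(F')_{ij}$ has cost $O^*(1+K|M(H)_{ij}|)$. By Lemma \ref{properties}, these costs add up to $O^*(K)$ in each row and each column, and to $O^*(K^2)$ in total.

\medskip\noindent\emph{Step 4: the other coefficients.} By (\ref{averaged}) and Step 3, $\EE_\xi(F')$ has cost $O^*(K)$ for proper $\xi$. Let $i=(c,k)$ not involve unit $m$. Let the right string be zero, and let the left one name $i$, with its first four flags replaced by $u$. The alternating sum of $\EE_\xi(F')$ over $u$ equals
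$$
\Psi_{m,k}(F')-2\sigma_{m,i}\Big(p(F')_i-\sum_jM(F')_{ij}\,\bar z_j\Big).
$$
Here $\bar z_j=O(1)$ is the integral of $z_j$ at $u=1111$, and $\Psi_{m,k}(F')$ is the fourfold difference of $F'(z,z)$ in the flags. This difference involves only the first four registers of the string. Their digits are $k_1,\ldots,k_4$, so it does not depend on $c$. Using Step 3, we conclude that
\begin{equation}\label{marginals}
\Psi_{m,k}(F')-2\sigma_{m,i}\,p(F')_i\quad\text{has cost }O^*(K).
\end{equation}

Apply this to a cluster which involves only the pointer and has $\phi\equiv1$. It shows that the five functions $\Psi_{m,k}(F')$ agree up to cost $O^*(K)$. Apply it to $c_0$, for which $\sigma_{1,i}=-\sigma_{2,i}$. It shows that $\Psi_{1,k}(F')+\Psi_{2,k}(F')$ has cost $O^*(K)$. Hence every $\Psi_{m,k}(F')$ has cost $O^*(K)$. By (\ref{marginals}), so does every $p(F')_i$. The same argument applies to $q(F')_j$. The total cost of these $2N$ coefficients is $O^*(K^2)$.

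Finally, take a legal $\lambda$ with $\xi=0$. Then $F'[\lambda]=F[\lambda]$ has cost at most $1$. It is the constant term of $F'$ plus a signed sum of the other coefficients. So the constant term has cost $O^*(K^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extreme}]
Represent each coefficient of $F-\tau(F)H$ as in Lemma \ref{cost}. Replace all $c_\lambda$ by $|c_\lambda|$ and add up. We obtain a linear function $\ell(F)=\sum_{\lambda\text{ legal}}C_\lambda F[\lambda]$, with $C_\lambda\ge0$ and $\sum C_\lambda=O^*(K^2)$, such that
$$
\|F-\tau(F)H\|_1\le\ell(F)\qquad\text{for every valid }F.
$$
By Lemma \ref{almosttight}, $\ell(\hat H)=O^*(K^{-0.58})$. The entries of $M(\hat H-H)$ are $O^*(K^{-2.58})$ by (\ref{forms}), so $\tau(\hat H)\ge1/2$.

In either of the two cones, write $\hat H$ as a sum of generators $F_s$ of extreme rays. We have $\ell(F_s)\ge0$ for all $s$. Hence some $F_s$ satisfies $\tau(F_s)>0$ and
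$$
\frac{\ell(F_s)}{\tau(F_s)}\le\frac{\ell(\hat H)}{\tau(\hat H)}\le K^{-0.55}.
$$
The functional $F_s/\tau(F_s)$ is rational and near $H$.
\end{proof}

\begin{proof}[Ending of the proof of Theorem \ref{universal}]
Carry out the construction for $G_1=G+\epsilon/2$, and let $F$ be given by Proposition \ref{extreme}. As $F$ is valid, Proposition \ref{criterion} applies to it. For large $n$ and every model,
$$
\val_\cM(F/\theta)\ge\min\big(0,\val_\cM(G_1)-\epsilon/2\big)=-\viol_\cM(G).
$$

For the other inequality, choose a state with $\mu=1$ and no armed string. Fix the non-special variables at their values in $z(\lambda)$. Given operators $A_l,B_l$ for $G$, use $A_l$ and $B_l$ at all settings of $I_l$. By Lemma \ref{properties}(c),
$$
\val_\cM(F/\theta)\le\val_\cM(G_1)+\epsilon/2=\val_\cM(G)+\epsilon
$$
for large $n$. So $F/\theta$ satisfies both inequalities of the theorem. Since $\|M(F)-\Pi\|<1$, we have $\rank M(F)\ge\rank\Pi>1$.

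All constants in the proof are effective, so a sufficient $n$ can be computed from $G$ and $\epsilon$. One then lists the extreme rays of the chosen cone, normalizes those on which $\tau$ is positive by $\tau=1$, and takes one that is near $H$.
\end{proof}

\section{Two remaining questions}\label{Questions}

Theorem \ref{universal} loses $\epsilon$ on one side. This is harmless for any finite family of models: for small $\epsilon$, the functionals $F$ and $G$ are violated in exactly the same members of the family. We do not know whether one extreme $F$ can have this property for all models at once.

The number $N$ produced by the proof is enormous, and the violations are tiny compared with $\|F\|_1$. So the theorem says nothing about the small polytopes computed in \cite{GL}. It would be interesting to find the least $N$ for which the rank criterion of Theorem \ref{linear} fails for affine vertex maps $\Box_N\to\Diamond_N$.

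\end{document}
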